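\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\sh}{\operatorname{sh}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\spin}{\operatorname{sp}}
\newcommand{\tc}{\operatorname{tc}}
\newcommand{\Push}{\mathrm{Push}}
\newcommand{\Shot}{\mathrm{Shot}}
\newcommand{\Open}{\mathrm{Open}}
\newcommand{\Raise}{\mathrm{Raise}}
\newcommand{\Probe}{\mathrm{Probe}}
\newcommand{\Tick}{\mathrm{Tick}}
\newcommand{\Read}{\mathrm{Read}}
\newcommand{\Write}{\mathrm{Write}}
\newcommand{\Load}{\mathrm{Load}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\NC}{\mathsf{NC}}

\begin{document}

\title{Ribbon Schensted correspondences and Greene's theorem}
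\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greene's theorem describes the shape produced by Schensted insertion and by
domino insertion. We show that ribbon insertion with the color-to-spin
property behaves very differently: it can evaluate Boolean circuits. For every
$k\ge2$, computing the first row or the spin in the $k$-ribbon correspondence
of Shimozono and White is $\PP$-complete, and deleting one letter can change
the first row by a linear amount. The construction works for every
spin-preserving growth rule that inserts some nonzero color as far to the
right as possible. Among the rules with $k\ge 2$ that treat each color by row
or by column insertion, domino insertion is in $\NC^2$ and all the others are
$\PP$-complete.
\end{abstract}

\maketitle

\section{Introduction}

A ribbon Schensted correspondence matches permutations whose letters carry
colors $0,1,\ldots,k-1$ with pairs of standard $k$-ribbon tableaux of equal
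shape. The case $k=1$ is the Robinson--Schensted correspondence. Schensted
\cite{Schensted} proved in 1961 that the first row of the shape $\lambda$ of a
permutation $w$ is as long as a longest increasing subsequence of $w$. Greene
\cite{Greene} extended this to all rows:
\begin{equation}\label{greene}
\lambda_1+\cdots+\lambda_j=
\max\{|I_1\cup\cdots\cup I_j| : I_1,\ldots,I_j \text{ are increasing subsequences of } w\}.
\end{equation}

For $k=2$ there is the domino correspondence of Barbasch and Vogan \cite{BV}
and Garfinkle \cite{Garfinkle}. Regard the letters of color $1$ as negative.
Then, as van Leeuwen \cite{vL96} proved,
\begin{equation}\label{double}
\sh_{\rm domino}(w_1,\ldots,w_n)=\sh_{\rm RS}(-w_n,\ldots,-w_1,w_1,\ldots,w_n),
\end{equation}
so Eq.~\eqref{greene} describes the domino shape too. Shimozono and White
\cite{SW01} found that the tableaux $P$ and $Q$ of $w$ have the
\emph{color-to-spin property}
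\begin{equation}\label{cts}
\tc(w)=\spin(P)+\spin(Q),
\end{equation}
where $\tc(w)$ is the sum of the colors and $\spin$ is the spin statistic of
Lascoux, Leclerc and Thibon \cite{LLT}.

For general $k$, Stanton and White \cite{StW} gave a correspondence that
applies the Robinson--Schensted correspondence to each color separately. It
inherits Eq.~\eqref{greene}, but it does not satisfy Eq.~\eqref{cts}.
Shimozono and White \cite{SW02} constructed a correspondence that satisfies
Eq.~\eqref{cts} for all $k$, and van Leeuwen \cite{vL05} built spin-preserving
Knuth correspondences for ribbon tableaux. These are defined by local rules.
To our knowledge, it has been open whether the Shimozono--White correspondence
has an analogue of Schensted's or Greene's theorem.

In this paper we give a negative answer in two forms. The first is
unconditional. Deleting a letter changes the first row by at most $1$ in
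Eq.~\eqref{greene} and by at most $2$ in Eq.~\eqref{double}. In the
Shimozono--White correspondence with $k\ge2$, it can change the first row by
$n/(k+1)-2$ or more, where $n$ is the number of letters. The second form is our
main result: the correspondence evaluates arbitrary Boolean circuits. As a
consequence, computing $\lambda_1$ is $\PP$-complete. So is computing
$\spin(Q)$, although Eq.~\eqref{cts} gives $\spin(P)+\spin(Q)$ at once. Under a
standard complexity assumption, this excludes every formula for $\lambda_1$ as
the maximum weight of disjoint paths in an easily constructed network.

Neither result depends on how ribbons are bumped. It suffices that the growth
rule preserves spin and that one color $h\ge1$ is always inserted at the
rightmost possible place. By transposition, the same results hold for the first
column if one color $h\le k-2$ is always inserted at the leftmost possible
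place. Domino insertion avoids both conditions. For $k\ge3$, a rule that
inserts the color $1$ at a fixed end cannot avoid them.

Two points of convention should be mentioned. We orient the Shimozono--White
correspondence so that it is row insertion for $k=1$. For $k=2$ it is not the
same map as domino insertion.

Section~\ref{pre} fixes notation for ribbons, growth diagrams and circuits. In
Section~\ref{prog} we show that a growth diagram can run a simple kind of
program, and we prove the unconditional result. In Section~\ref{circ} we write
a program for each circuit. In Section~\ref{class} we classify the rules in
which each color has a fixed direction.

\section{Preliminaries}\label{pre}

\subsection{Ribbons and particles}
Fix a positive integer $k$. A \emph{ribbon} is a connected skew shape with $k$
cells and no $2\times2$ square. Its \emph{height} is its number of rows minus
one. A \emph{standard ribbon tableau} $T$ is a chain of partitions that starts
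at $\emptyset$ and grows by one ribbon at each step. Let $\hgt(T)$ be the sum
of the heights of its ribbons, and let $\spin(T)=\hgt(T)/2$. By a \emph{shape}
we mean a partition that occurs in such a chain.

We use the usual particle description of ribbons; see \cite{FS,vL05}. A
partition $\lambda$ has a \emph{particle} at each point of
$X(\lambda)=\{\lambda_i-i: i\ge1\}\subset\mathbb Z$. Adding a ribbon amounts to
moving a particle from a point $x$ to a vacant point $x+k$. The height of the
ribbon is the number of particles strictly between $x$ and $x+k$. We call $x$
the \emph{position} of the ribbon, whether it is being added or removed.

Particles that are congruent modulo $k$ never pass each other, so they can be
given names that do not depend on the order of the moves. \emph{Particle $i$}
is the one that sits at $-i$ in $X(\emptyset)$. In a shape $\lambda$ it sits at
$x_i=km_i-i$ for some $m_i\ge0$, which we call its \emph{level}. Note that
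\begin{equation}\label{sep}
i<j \text{ and } m_i>m_j \quad\Longrightarrow\quad x_i-x_j>k.
\end{equation}
We write $\lambda+e_i$ for the shape obtained by raising the level of particle
$i$ by one, when this is possible. If $\lambda+e_i$ and $\lambda+e_j$ exist and
$i\ne j$, then $\lambda+e_i+e_j$ exists. For a partition $\nu$, let
$k\nu=(k\nu_1,k\nu_2,\ldots)$. In $k\nu$, particle $i$ has level $\nu_i$.

A \emph{window} is a set of $k$ consecutive integers. Let $S(x)$ be the number
of particles in the window $\{x,\ldots,x+k-1\}$. A ribbon of height $h$ can be
added at position $x$ exactly when $(S(x),S(x+1))=(h+1,h)$, and one can be
removed there exactly when $(S(x),S(x+1))=(h,h+1)$. The function $S$ goes from
$k$ to $0$ in steps of size at most one. This gives the observation behind
\cite{SW02}: for each $0\le h\le k-1$, the addable and the removable ribbons of
height $h$ alternate from left to right, beginning and ending with an addable
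one.

Given $h$, call a window \emph{heavy} if it contains more than $h$ particles.

\begin{lem}\label{shot}
Let $X\subset\mathbb Z$ be a set of particles that is bounded above and has a
heavy window. Let $z$ be the left end of the rightmost heavy window.
\begin{enumerate}
\item This window has exactly $h+1$ particles, $z\in X$ and $z+k\notin X$.
\item After the particle at $z$ is moved to $z+k$, the window with left end
$z+1$ is heavy.
\item If $X=X(\lambda)$, this move adds the rightmost addable ribbon of height
$h$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $S(z)\ge h+1$ and $S(z+1)\le h$. The two windows differ only in the
points $z$ and $z+k$, so (1) holds and $S(z+1)=h$. The move increases $S(z+1)$
by one, which gives (2). Every addable ribbon of height $h$ has its position at
the left end of a heavy window, which gives (3).
\end{proof}

\subsection{Colored permutations and growth diagrams}
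A \emph{colored permutation} $w=w_1\cdots w_n$ is a permutation of
$\{1,\ldots,n\}$ in which each letter has a color in $\{0,\ldots,k-1\}$. After
deleting a letter we renumber the others in increasing order.

A \emph{spin rule} $\phi$ chooses, for each shape $\mu$ and each
$0\le h\le k-1$, a bijection
$$\phi_\mu:\{h\}\sqcup\{\text{removable ribbons of height } h\}\longrightarrow
\{\text{addable ribbons of height } h\}.$$
The \emph{growth diagram} of $w$ is the array of shapes $\Gamma(i,j)$,
$0\le i,j\le n$, with $\Gamma(i,0)=\Gamma(0,j)=\emptyset$, in which
$\lambda=\Gamma(i,j)$ is obtained from $\kappa=\Gamma(i-1,j-1)$,
$\mu=\Gamma(i-1,j)$ and $\rho=\Gamma(i,j-1)$ as follows.
\begin{enumerate}
\item[(G1)] If $w_i=j$ and this letter has color $h$, then $\kappa=\mu=\rho$,
and $\lambda$ is $\mu$ with the ribbon $\phi_\mu(h)$ added.
\item[(G2)] If $w_i\ne j$ and $\kappa\in\{\mu,\rho\}$, then $\lambda$ is the
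larger of $\mu$ and $\rho$.
\item[(G3)] If $\mu=\kappa+e_a$ and $\rho=\kappa+e_b$ with $a\ne b$, then
$\lambda=\kappa+e_a+e_b$.
\item[(G4)] If $\mu=\rho\ne\kappa$, then $\lambda$ is $\mu$ with the ribbon
$\phi_\mu(\mu/\kappa)$ added.
\end{enumerate}
Let $P(w)$ be the chain $\Gamma(n,\cdot)$, let $Q(w)$ be the chain
$\Gamma(\cdot,n)$, and let $\sh(w)=\Gamma(n,n)$. By Fomin's theorem
\cite{Fomin,FS}, for any choice of $\phi$ the map $w\mapsto(P(w),Q(w))$ is a
bijection onto the pairs of standard ribbon tableaux of equal shape with $n$
ribbons. It satisfies Eq.~\eqref{cts}; see \cite{SW02,vL05}.

We say that the color $h$ \emph{enters on the right} (resp.\ \emph{left}) if
$\phi_\mu(h)$ is the rightmost (resp.\ leftmost) addable ribbon of height $h$
for every $\mu$. The color $h$ is of \emph{row type} if it enters on the right
and each removable ribbon of height $h$ is sent to the nearest addable one on
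its left. \emph{Column type} is defined by exchanging left and right. A spin
rule is \emph{directional} if every color is of row type or of column type.
There are $2^k$ directional rules. For $k=1$ they are row insertion and column
insertion. In the Shimozono--White correspondence all colors are of row type.
Domino insertion is the rule for $k=2$ in which $0$ is of row type and $1$ is
of column type \cite{vL96,Lam}.

Transposing all shapes turns a spin rule into another spin rule. It exchanges
left and right, and it replaces each height or color $h$ by $k-1-h$.

\subsection{Circuits}
A \emph{circuit} is a list of gates $G_1,\ldots,G_s$ together with a set of
wires. Each wire ends at a gate and starts either at an input variable or at an
earlier gate. Every gate has at least one incoming wire. All gates are NOR
gates, that is, a gate is true exactly when all its incoming wires are false.
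The value $C(x)$ of a circuit $C$ at an input $x$ is the value of $G_s$.

The class $\NC$ consists of the problems solved by uniform bounded fan-in
circuits of polynomial size and polylogarithmic depth, and $\NC^2$ is the case
of depth $O(\log^2n)$. Computing $C(x)$ from $C$ and $x$ is $\PP$-complete
under logarithmic space reductions \cite{Ladner,GHR}. A $\PP$-complete problem
is not in $\NC$ unless $\PP=\NC$. See \cite{GHR} for background.

\section{Programs and growth diagrams}\label{prog}

In this section and the next, $k\ge2$ and $\phi$ is a spin rule in which a
fixed color $h$ with $1\le h\le k-1$ enters on the right. Heavy windows are
taken with respect to this $h$. Nothing else is assumed about $\phi$.

\subsection{Definition of a program}
A \emph{program} is a finite sequence of instructions, each of which is
$\Push(i)$ for some $i\ge1$ or $\Shot$. Let $\nu^t_i$ be the number of
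occurrences of $\Push(i)$ among the first $t$ instructions. We require that
$\nu^t=(\nu^t_1,\nu^t_2,\ldots)$ be a partition for every $t$.

A program runs from the shape $\emptyset$. The instruction $\Push(i)$ raises
the level of particle $i$ by one. The instruction $\Shot$ makes the move of
Lemma~\ref{shot}, and we say that it \emph{hits} the particle that it moves.
The program is \emph{safe} if it never tries to push a particle that has
already been hit. We will see that every push in a safe program can be carried
out.

\begin{lem}\label{prepare}
Let $\emptyset=\sigma^0\subset\sigma^1\subset\cdots\subset\sigma^M$ be
partitions with $|\sigma^i|=i$. There is a permutation $u$, with all letters of
color $0$, such that $Q(u)$ is the chain $k\sigma^0,\ldots,k\sigma^M$. If the
color $0$ is of row or column type, then such a $u$ can be computed in
logarithmic space.
\end{lem}
\begin{proof}
The addable and removable ribbons of height $0$ of $k\sigma$ correspond to the
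addable and removable cells of $\sigma$. Hence $\phi$ induces a rule for $k=1$.
By (G1)--(G4), the growth diagram of a permutation of color $0$ is $k$ times
its growth diagram for the induced rule. The first claim now follows from
Fomin's theorem for the induced rule.

Let $T$ be the standard Young tableau given by the chain $\sigma^i$. If $0$ is
of row type, the induced rule is row insertion. The row reading word of $T$ has
insertion tableau $T$, so we may take its inverse for $u$. Explicitly, $u_i$ is
the number of entries of $T$ in the rows below $i$, plus the column index of
$i$. If $0$ is of column type, we apply the same formula to the transpose of
$T$.
\end{proof}

Consider a program with $M$ pushes and $N$ shots, and put $n=M+N$. Its pushes
define a chain as in Lemma~\ref{prepare}. Choose any permutation $u$ with the
property stated there. The \emph{word} of the program is the colored
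permutation $w$ obtained by replacing the $i$-th push by the letter $u_i$ with
color $0$, and the $j$-th shot by the letter $M+j$ with color $h$.

The last $N$ columns of the growth diagram of $w$ form a skew growth diagram,
whose left boundary is supplied by the first $M$ columns. Skew growth diagrams
are due to Roby \cite{Roby}, and Kim \cite[Section~5]{Kim} embeds them in
ordinary ones in a similar way.

\begin{prop}\label{run}
A safe program can be run to its end. If $\Gamma$ is the growth diagram of its
word, then the shape after $t$ instructions is $\Gamma(t,n)$.
\end{prop}
\begin{proof}
By (G2), the columns $0,\ldots,M$ of $\Gamma$ form the growth diagram of $u$
with some rows repeated. Thus $\Gamma(t,M)=k\nu^t$. Suppose that $r$ of the
first $t$ instructions are shots. We show by induction on $t$ that these $t$
instructions can be carried out and that, if the shots hit the particles
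$p_1,\ldots,p_r$, then
\begin{equation}\label{row}
\Gamma(t,M+j)=k\nu^t+e_{p_1}+\cdots+e_{p_{\min(j,r)}}\qquad(0\le j\le N).
\end{equation}
For $j=N$ the right side has exactly the levels produced by the first $t$
instructions, so this will prove the proposition. The case $t=0$ is clear.

Suppose that instruction $t+1$ is $\Push(i)$. Then
$\Gamma(t+1,M)=\Gamma(t,M)+e_i$. By safety, $i$ differs from $p_1,\ldots,p_r$.
Hence (G3) applies in the columns $M+1,\ldots,M+r$, and (G2) applies in the
remaining columns. We get $\Gamma(t+1,M+j)=\Gamma(t,M+j)+e_i$ for all $j$. In
particular the push is possible, and Eq.~\eqref{row} holds for $t+1$.

Suppose that instruction $t+1$ is a shot, so that $w_{t+1}=M+r+1$. By (G2), the
rows $t$ and $t+1$ agree up to column $M+r$. In the next column, (G1) is
applied to $\mu=\Gamma(t,n)$. Since $h$ enters on the right,
Lemma~\ref{shot}(3) shows that (G1) makes the same move as the shot. By (G2)
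the row is constant from there on, and again Eq.~\eqref{row} holds for $t+1$.
\end{proof}

\begin{example}
Let $k=2$ and $h=1$, and take the Shimozono--White rule. The program
$\Push(1)$, $\Push(1)$, $\Push(2)$, $\Push(2)$, $\Shot$, $\Shot$ has the word
$3\,4\,1\,2\,\bar5\,\bar6$, where a bar denotes the color $1$. The pushes give
the shape $(4,4)$, with particles at $3,2,-3,-4,\ldots$. The shots make the
moves $2\to4$ and $3\to5$, and the final shape is $(6,6)$. If the last push is
omitted, the shots make the moves $-4\to-2$ and $-3\to-1$, and the final shape
is $(4,2,2,2)$.
\end{example}

\subsection{The effect of one letter}
The example shows that one letter can redirect all later shots. This already
rules out a direct analogue of Schensted's theorem.

\begin{thm}\label{sensitive}
For arbitrarily large $n$ there are a colored permutation $w$ with $n$ letters
and a colored permutation $w'$, obtained from $w$ by deleting one letter, such
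that
$$\sh(w)_1-\sh(w')_1\ge\frac n{k+1}-2.$$
\end{thm}
\begin{proof}
Let $m\ge3$. Push the particles $1,\ldots,h+1$ in turn to level $m$, and then
make $m-2$ shots. This program is safe, and its word $w$ has
$n=(h+2)m-2\le(k+1)m$ letters. The first shot moves the particle at $km-h-1$.
By Lemma~\ref{shot}(2), each shot starts strictly to the right of the previous
one. So the last shot puts a particle at a point that is at least
$$(km-h-1)+(m-3)+k\ge km+m-3.$$
Hence $\sh(w)_1\ge km+m-2$ by Proposition~\ref{run}.

Delete the last letter of color $0$. The result $w'$ is a word of the same
program without its last push. In that program the particles $1,\ldots,h$ reach
level $m$, and particle $h+1$ reaches level $m-1$. The other particles never
exceed level $m-2$, since there are only $m-2$ shots. By Eq.~\eqref{sep}, no
heavy window contains one of the first $h+1$ particles, so they are never hit.
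Thus $\sh(w')_1=km$.
\end{proof}

In particular, $\sh(w)_1$ is not the largest weight of a subsequence of $w$ in
a class of colored patterns closed under deletion, for any assignment of
weights to the colors. Such a maximum changes by a bounded amount when a letter
is deleted.

\section{Evaluating a circuit by ribbon insertion}\label{circ}

\subsection{Definition of a register}
A \emph{register} consists of $2h+1$ particles with consecutive names. The
first $h$ are the \emph{guards}, the next one is the \emph{data particle}, and
the last $h$ are the \emph{probes}. Each register has a \emph{base level} $B$.
It is in \emph{state} $(g,d,p)$ if the guards have level $B+g$, the data
particle has level $B+d$, and the probes have level $B+p$. The \emph{initial
state} is $(0,-1,-2)$.

We will use finitely many registers, made of the first particles. A register
with smaller names is said to be \emph{above} one with larger names. The
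remaining particles form the \emph{sink}. The base levels will be chosen so
that no window meets two registers, or a register and the sink. We assume this
separation in Lemmas~\ref{states}--\ref{macros}.

A register is \emph{active} if its particles contain a heavy window's worth,
that is, if more than $h$ of them lie in one window. Otherwise it is
\emph{quiet}. By separation, a shot acts in the highest active register, and it
acts there as if that register were alone. If all registers are quiet, the shot
acts in the sink.

\begin{lem}\label{states}
A register in state $(g,d,p)$ with $g>d>p$ is quiet. A register in state
$(g,g,p)$ with $g>p$ is active, and a shot acting in it hits the data particle.
\end{lem}
\begin{proof}
By Eq.~\eqref{sep}, particles of different levels share no window. In the first
case each level has at most $h$ particles. In the second case the data particle
and the guards occupy $h+1\le k$ consecutive points, with the data particle on
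the left. The rightmost heavy window therefore starts at the data particle.
\end{proof}

For a register $W$ we use the following abbreviations.
\begin{itemize}
\item $\Open(W)$: push the data particle once.
\item $\Raise(W)$: push each guard once, in increasing order of names.
\item $\Probe(W)$: push each probe once, in increasing order of names.
\item $\Tick(W)$: $\Shot$, followed by $\Raise(W)$.
\end{itemize}

In the state $(2,0,0)$, the data particle and the probes form a heavy cluster.
Once these particles have been hit, a safe program may not push them. The next
lemma breaks up the cluster by driving it into the guards.

\begin{lem}\label{crash}
There is an integer $\tau\ge1$, depending only on $k$ and $h$, with the
following property. Let $\tau$ shots act in a register $W$ that starts in state
$(2,0,0)$. Then $W$ is active before each of them, and no guard is hit. If
$\Raise(W)$ is then applied twice, $W$ becomes quiet, and its guards lie to the
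right of its other particles.
\end{lem}
\begin{proof}
Call the data particle and the probes the \emph{movers}. At the start they
occupy $h+1$ consecutive points, so $W$ is active. By Lemma~\ref{shot}(2), it
stays active, and the left end $z$ of its rightmost heavy window increases with
each shot. Let $y$ be the position of the leftmost guard. As long as all movers
are to the left of $y$, the particle at $z$ is a mover, because there are only
$h$ guards.

Let the $\tau$-th shot be the first one with $z+k>y$. Each earlier shot sends a
mover to a vacant point $z+k\le y$, hence to a point left of $y$. So no guard
is hit by the first $\tau$ shots, and the window of the $\tau$-th shot contains
the guard at $y$. By Lemma~\ref{shot}(1), this window contains at most $h$
movers. Some mover is therefore outside it, and being to the left of $y$, this
mover is to the left of $z$. After the shot another mover is at $z+k$, so no
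window contains all $h+1$ movers.

All movers are now at points less than $y+k$. Two applications of $\Raise(W)$
bring the leftmost guard to $y+2k$. Then no window contains both a guard and a
mover, and $W$ is quiet.
\end{proof}

\begin{example}
Let $k=2$ and $h=1$. After a translation, the state $(2,0,0)$ has its movers at
$-3$ and $-2$ and its guard at $3$. The shots make the moves $-3\to-1$,
$-2\to0$, $-1\to1$, $0\to2$ and $2\to4$, so $\tau=5$. After the guard is raised
twice, the particles are at $1$, $4$ and $7$.
\end{example}

\subsection{Wires and gates}
We give one register to each wire and one to each gate, and we denote it by the
same letter. A wire register \emph{stores true} in state $(2,0,-2)$ and
\emph{stores false} in state $(2,1,-2)$. Both states are quiet, so a stored
value does not interfere with shots meant for other registers. A gate register
is \emph{on} in a state $(g,g,-2)$ with $g\ge0$, and \emph{off} in a state
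$(g,d,-2)$ with $g>d\ge0$. By Lemma~\ref{states}, $\Tick(G)$ leaves $G$ on if
$G$ is on and the shot acts in $G$. In every other case it leaves $G$ off.

For a wire $W$ and a gate $G$, define the following sequences, where an
exponent denotes repetition:
\begin{align*}
\Load(W,\text{true}) &: \quad \Shot,\ \Open(W),\ \Raise(W)^2,\\
\Load(W,\text{false}) &: \quad \Open(W),\ \Shot,\ \Raise(W)^2,\\
\Write(G,W) &: \quad \Open(W),\ \Tick(G),\ \Raise(W)^2,\\
\Read(W,G) &: \quad \Probe(W)^2,\ \Tick(G)^\tau,\ \Raise(W)^2.
\end{align*}

\begin{lem}\label{macros}
In each statement below, assume that the registers not named are quiet and that
$G$ is on or off.
\begin{enumerate}
\item If $W$ is in the initial state, then after $\Load(W,v)$ it stores $v$.
\item If $W$ is in the initial state and $G$ is above $W$, then $\Write(G,W)$
does not change whether $G$ is on. Afterwards $W$ stores true if $G$ is on, and
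false if $G$ is off.
\item If $W$ stores a value and is above $G$, then after $\Read(W,G)$ the
register $W$ is quiet. The register $G$ ends on if it was on and $W$ stored
false, and it ends off otherwise.
\end{enumerate}
The other registers are unchanged. No guard is hit, a data particle is hit only
after its register has been opened, and a probe is hit only after both
applications of $\Probe$ to its register.
\end{lem}
\begin{proof}
(1) If the shot comes first, it acts in the sink, and $W$ ends in state
$(2,0,-2)$. If $\Open(W)$ comes first, the shot finds $W$ in state $(0,0,-2)$
and hits its data particle. Then $W$ ends in state $(2,1,-2)$.

(2) At the time of the shot, $W$ is in state $(0,0,-2)$. If $G$ is on, the shot
acts in $G$, because $G$ is above $W$. Then $G$ stays on and $W$ ends in state
$(2,0,-2)$. If $G$ is off, the shot hits the data particle of $W$. Then $G$
stays off and $W$ ends in state $(2,1,-2)$.

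(3) If $W$ stores true, then $\Probe(W)^2$ puts it in state $(2,0,0)$. Since
$W$ is above $G$, Lemma~\ref{crash} shows that all $\tau$ shots act in $W$ and
that $W$ ends quiet. No shot acts in $G$, so $G$ ends off. If $W$ stores false,
it is in the quiet state $(2,1,0)$ during the shots, and it ends in state
$(4,1,0)$. If $G$ is on, every shot then acts in $G$, which stays on. If $G$ is
off, every shot acts in the sink, and $G$ stays off.

The last assertions follow from these descriptions and
Lemmas~\ref{states} and~\ref{crash}.
\end{proof}

\subsection{The word of a circuit}
We can now prove the main theorem.

\begin{thm}\label{main}
Let $k\ge2$, and let $\phi$ be a spin rule in which some color $h\ge1$ enters
on the right. For every circuit $C$ there are integers $a$ and $b$ and colored
permutations $w^x$, one for each input $x$, such that
$$C(x)\text{ is true}\iff\sh(w^x)_1>a\iff\hgt(Q(w^x))>b.$$
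The number of letters is bounded by a polynomial in the size of $C$. The
permutations $w^x$ differ only in the order of certain disjoint pairs of
adjacent letters, and the order of each pair is determined by one input
variable. If the color $0$ is of row or column type, then $w^x$, $a$ and $b$
can be computed from $C$ and $x$ in logarithmic space.
\end{thm}
\begin{proof}
Order the registers from the top as follows: the wires entering $G_1$, then
$G_1$, then the wires entering $G_2$, then $G_2$, and so on. Each wire is above
the gate where it ends, and below the gate where it starts, if there is one.
Let $R$ be the number of registers. The program has five stages.
\begin{enumerate}
\item[(S0)] Push the particles $1,2,\ldots,(2h+1)R$ in turn until every
register is in its initial state.
\item[(S1)] For each wire $W$ that starts at a variable, apply $\Load(W,v)$,
where $v$ is the value of that variable in $x$.
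\item[(S2)] For $G=G_1,\ldots,G_s$, apply $\Open(G)$, then $\Read(W,G)$ for
each incoming wire $W$, and then $\Write(G,W)$ for each outgoing wire $W$. If
$G\ne G_s$, finish with $\Raise(G)$.
\item[(S3)] Apply $\Tick(G_s)$ exactly $E+1$ times, where $E$ is $k-1$ times
the number of pushes in (S1) and (S2).
\item[(S4)] Make $D=kR(L+7)$ shots, where $L$ is the number of instructions in
(S1)--(S3).
\end{enumerate}
The numbers $E$, $L$ and $D$ depend neither on $x$ nor on the base levels. Give
the $r$-th register the base level
$$B_r=(L+D+3)+(R-r)(L+3).$$

We first check separation. During (S1)--(S3), the levels in the $r$-th register
stay between $B_r-2$ and $B_r+L$, and $B_{r+1}+L<B_r-2$. The particles of the
sink are never pushed, so throughout the program their levels are at most
$L+D<B_R-2$. By Eq.~\eqref{sep}, the separation assumed in
Lemmas~\ref{states}--\ref{macros} holds up to the end of (S3).

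Next we check that each $\nu^t$ is a partition. This is clear during (S0).
Later, if only pushes are counted, the levels relative to the base are at least
$0$ for the guards, and $-1$ or $0$ for the data particle. The probes go from
$-2$ to $0$ only after the data particle has reached $0$, since each wire is
loaded or written before it is read. Guards and probes are pushed in increasing
order of names, and different registers have disjoint ranges of levels. So we
do have a program.

Now apply Lemma~\ref{macros} repeatedly. After (S1), the wires that start at
variables store their values and all registers are quiet. Suppose that all
registers are quiet when (S2) reaches the gate $G$, and that the incoming wires
of $G$ store their values. Then $\Open(G)$ turns $G$ on. After the readings,
$G$ is on exactly when all its incoming wires are false, that is, when the gate
is true. The writings store this value in the outgoing wires. If $G\ne G_s$,
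then $\Raise(G)$ leaves $G$ off, and all registers are quiet again. Hence after
(S2) the register $G_s$ is on exactly when $C(x)$ is true, and all other
registers are quiet. The same holds after (S3).

After (S0), a data particle is pushed only by $\Open$, and a probe only by
$\Probe$. There are no pushes in (S4). So the last assertions of
Lemma~\ref{macros} show, step by step, that the program is safe. Let $w^x$ be
its word. By Proposition~\ref{run}, the chain $Q(w^x)$ consists of the
successive shapes of the run.

Let $a$ be $k$ times the number of instructions $\Push(1)$. Particle $1$ is the
first guard of a wire that has been read. So at the end of (S3) it is the
rightmost particle, and it sits at $a-1$. If $C(x)$ is false, all registers are
quiet and the shots of (S4) act in the sink. Thus $\sh(w^x)_1=a$. If $C(x)$ is
true, the first shot of (S4) acts in $G_s$. At that moment any two register
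particles are at distance at most
$$k\bigl(R(L+3)+2\bigr)+(2h+1)R\le D,$$
so this shot starts at a point $z\ge a-1-D$. By Lemma~\ref{shot}(2), the last
shot starts at a point that is at least $a-2$. It puts a particle at a point
that is at least $a-2+k\ge a$. Thus $\sh(w^x)_1>a$.

To compute $\hgt(Q(w^x))$, we add the heights of all moves in the run. Each of
the $N$ shots has height $h$. The pushes of (S0) have height $0$, and those of
(S1) and (S2) have total height between $0$ and $E$. Consider a tick of (S3).
If $G_s$ is off, each guard jumps over no particle. If $G_s$ is on, let the
data particle be at $y$, so that the guards are at $y+1,\ldots,y+h$. The shot
moves the data particle to $y+k$. Each guard then jumps over this particle and
no other. So the pushes of (S3) have total height $0$ if $C(x)$ is false, and
$h(E+1)>E$ if $C(x)$ is true. We may take $b=hN+E$.

The sequence of pushes does not depend on $x$. So $a$ and $b$ do not depend on
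$x$, and we can use the same permutation $u$ for all inputs. The input only
decides the order of the first two instructions of each $\Load$, and hence the
order of two adjacent letters. For fixed $k$ we have $L=O(R)$ and
$B_1=O(R^2)$, so there are $O(R^3)$ letters. The program can be generated from
$C$ and $x$ with a bounded number of counters. The last claim therefore follows
from Lemma~\ref{prepare}.
\end{proof}

Say that a statistic of colored permutations has a \emph{path formula} if it
equals the maximum total weight of a prescribed number of vertex-disjoint paths
from a set of sources to a set of sinks in an acyclic network. The weights are
nonnegative integers written in unary. We require that all these data be
computed from the permutation by circuits of polynomial size and
polylogarithmic depth. Eq.~\eqref{greene} and Eq.~\eqref{double} give path
formulas.

\begin{cor}\label{nogreene}
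Let $\phi$ be as in Theorem~\ref{main}. If $\sh(w)_1$ has a path formula, then
every problem in $\PP$ has (nonuniform) circuits of polynomial size and
polylogarithmic depth.
\end{cor}
\begin{proof}
By splitting vertices, the optimization in a path formula becomes a bipartite
perfect matching problem with polynomially bounded weights. This problem is in
randomized $\NC$ \cite{MVV}. After reducing the error probability and fixing
the random bits, we obtain circuits of polynomial size and polylogarithmic
depth for $\sh(w)_1$. A problem in $\PP$ has circuits $C$ of polynomial size.
For a fixed $C$, each letter of $w^x$ depends on at most one bit of $x$, so the
test $\sh(w^x)_1>a$ computes $C(x)$ in polylogarithmic depth.
\end{proof}

\begin{remark}
Suppose instead that some color $h\le k-2$ enters on the left. In the
transposed rule, the color $k-1-h\ge1$ enters on the right. Hence
Theorem~\ref{sensitive}, Theorem~\ref{main} and Corollary~\ref{nogreene} hold
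with the first column in place of the first row. The inequality for
$\hgt(Q(w^x))$ is reversed, and the color $k-1$ takes the role of the color
$0$.
\end{remark}

\section{Classifying the directional rules}\label{class}

For comparison we record that Greene's theorem does give a fast parallel
algorithm. The proof is a direct combination of known results.

\begin{prop}\label{nc}
For row insertion, column insertion and domino insertion, the tableaux $P(w)$
and $Q(w)$ can be computed in $\NC^2$.
\end{prop}
\begin{proof}
Each shape in $P(w)$ or $Q(w)$ is the shape of a subword of $w$, and the
subwords can be treated in parallel. By transposition and Eq.~\eqref{double},
it is enough to find the shape $\lambda$ of an ordinary permutation $w$ under
row insertion.

In the $n\times n$ grid, direct the edges towards larger coordinates and mark
the vertices $(i,w_i)$. The lattice path form of Eq.~\eqref{greene} says that
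$\lambda_1+\cdots+\lambda_j$ is the largest number of marked vertices on $j$
vertex-disjoint paths from $(1,1),\ldots,(1,j)$ to $(n,n-j+1),\ldots,(n,n)$;
see \cite{NY}. Give each marked vertex the weight $t$ and each other vertex the
weight $1$. By the Lindstr\"om--Gessel--Viennot lemma \cite{GV}, the generating
function of these families of paths is a $j\times j$ determinant of generating
functions of single paths. Its degree in $t$ is $\lambda_1+\cdots+\lambda_j$.
The entries are obtained from powers of the weighted adjacency matrix. Powers
and determinants of matrices over $\mathbb Z[t]$ are computable in $\NC^2$
\cite{BCP}.
\end{proof}

\begin{thm}\label{dich}
Let $k\ge1$, and let $\phi$ be a directional rule. If $k=1$, or if $\phi$ is
domino insertion, then $w\mapsto(P(w),Q(w))$ is computable in $\NC^2$. In every
other case, comparing $\spin(Q(w))$ with a given number is $\PP$-complete under
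logarithmic space reductions. The same is then true of at least one of the
length of the first row and the length of the first column of $\sh(w)$.
\end{thm}
\begin{proof}
The first statement is Proposition~\ref{nc}. For any directional rule the
growth diagram can be filled in polynomial time, so the comparisons are in
$\PP$. If some color $h\ge1$ is of row type, Theorem~\ref{main} reduces circuit
evaluation to the comparisons for the spin and for the first row. If some color
$h\le k-2$ is of column type, its transpose does the same for the spin and for
the first column.

In the remaining case, all colors $h\ge1$ are of column type and all colors
$h\le k-2$ are of row type. For $k\ge3$ this is impossible, since the color $1$
would have both types. For $k=2$ it describes domino insertion.
\end{proof}

Taking all colors to be of row type, we obtain the result announced in the
introduction.

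\begin{cor}
For every $k\ge2$, computing the length of the first row in the
Shimozono--White $k$-ribbon correspondence is $\PP$-complete, and so is
computing the spin of either tableau. This holds even if only the colors $0$
and $1$ are used.
\end{cor}
\begin{proof}
Apply Theorem~\ref{main} with $h=1$. By Eq.~\eqref{cts}, the spin of $Q(w)$
determines that of $P(w)$ and conversely.
\end{proof}

\begin{remark}
Our arguments do not cover spin rules in which no color $h\ge1$ enters on the
right and no color $h\le k-2$ enters on the left. For $k\ge3$, such a rule
cannot insert any of the colors $1,\ldots,k-2$ at a fixed end. We do not know
whether one of these rules has a Greene theorem.
\end{remark}

\end{document}
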